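\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Polynomial recursion for arbitrary Hodge integrals]{Polynomial recursion formulas for arbitrary Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursion of Mulase and Zhang for linear Hodge integrals is extended to Hodge integrals with any number of $\lambda$-classes, with no Calabi-Yau condition. The right-hand side keeps its form, the left-hand side acquires the Euler operator of one auxiliary variable, and the solutions are Laurent polynomials. For all triple Hodge integrals, and for a family of quintuple ones, we obtain a second recursion whose solutions are ordinary polynomials. Both formulas are Laplace transforms of a single cut-and-join equation.
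\end{abstract}

\subjclass[2020]{14H10, 14N10, 14N35}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}
\label{sect:intro}

In this paper we extend the polynomial recursion of Mulase and Zhang \cite{MZ} from linear Hodge integrals to \emph{all} Hodge integrals. For $2g-2+\ell>0$, let $\psi_1,\dots,\psi_\ell$ be the cotangent classes on the moduli stack $\Mbar_{g,\ell}$ of stable curves. Write $\lambda_j$ and $\ch_j$ for the Chern classes and Chern characters of the Hodge bundle $\bE$, and put
$$
\Lambda(a)=1+a\lambda_1+\cdots+a^g\lambda_g,\qquad
\la\tau_{n_1}\cdots\tau_{n_\ell}\,c\ra_{g,\ell}
=\int_{\Mbar_{g,\ell}}\psi_1^{n_1}\cdots\psi_\ell^{n_\ell}\,c .
$$
By Mumford's relation $\Lambda(a)\Lambda(-a)=1$ \cite{Mum}, every polynomial in the $\lambda_j$ is a polynomial in the $\ch_{2k-1}$. Hence all Hodge integrals can be read off from the brackets of $\Lambda(-1)c_\sigma$, where
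$$
c_\sigma=\exp\Big(\sum_{k\ge1}\sigma_k\ch_{2k-1}\Big).
$$
We give the formal variable $\sigma_k$ the \emph{weight} $2k$.

As in \cite{MZ}, we use the polynomials
\begin{equation}
\label{eq:xi}
\xi_0(t)=t-1,\qquad \xi_{n+1}=D\xi_n,\qquad D=(t-1)q(t)\frac{d}{dt},
\end{equation}
with $q(t)=t^2$. For $n<0$, let $\xi_n$ be the polynomial in $y=1-1/t$ without constant term such that $D\xi_n=\xi_{n+1}$. Thus $\xi_{-1}=y$ and $\xi_{-2}=y-y^2/2$. With $B_{2k}$ the Bernoulli numbers, set
\begin{equation}
\label{eq:R}
\begin{gathered}
R(w)=\exp\Big(\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,\sigma_kw^{2k-1}\Big)=\sum_{j\ge0}R_jw^j,
\qquad
\eta_n=\sum_{j\ge0}R_j\,\xi_{n-j},\\
\frac{R(v)R(w)-1}{v+w}=\sum_{j,k\ge0}R_{j,k}\,v^jw^k .
\end{gathered}
\end{equation}
Let $L=\{1,\dots,\ell\}$ and $t_I=(t_i)_{i\in I}$, and let $D_i$ be $D$ acting on $t_i$. For a family $f=(f_{g,\ell})_{g\ge0,\ell\ge1}$ of symmetric functions, define
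\begin{multline}
\label{eq:C}
\cC_{g,\ell}(f)=
\sum_{i<j}\frac{q(t_i)(t_j-1)D_if_{g,\ell-1}(t_{L\setminus\{j\}})-q(t_j)(t_i-1)D_jf_{g,\ell-1}(t_{L\setminus\{i\}})}{t_i-t_j}\\
+\frac12\sum_{i=1}^\ell\Big[D_vD_wf_{g-1,\ell+1}(v,w,t_{L\setminus\{i\}})\Big]_{v=w=t_i}\\
+\frac12\sum_{i=1}^\ell\sum_{\substack{g_1+g_2=g\\ I\sqcup J=L\setminus\{i\}}}
D_if_{g_1,|I|+1}(t_i,t_I)\,D_if_{g_2,|J|+1}(t_i,t_J).
\end{multline}
Finally, put
$$
E_{0,3}=(1+t_1+t_2+t_3)\prod_{i=1}^3(t_i-1),\qquad E_{1,1}=\frac{3t_1^4-4t_1^3+1}{24},
$$
and $E_{g,\ell}=0$ in all other cases. We can now state the main result.

\begin{thm}
\label{thm:main}
There is exactly one family $H_{g,\ell}\in\bQ[u,t_1^{\pm1},\dots,t_\ell^{\pm1}][[\sigma_1,\sigma_2,\dots]]$, $g\ge0$, $\ell\ge1$, symmetric in the $t_i$, that satisfies the recursion
\begin{equation}
\label{eq:main}
\Big(2g-2+\ell-u\frac{\partial}{\partial u}+\sum_{i=1}^\ell t_i(t_i-1)\frac{\partial}{\partial t_i}\Big)H_{g,\ell}
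=\cC_{g,\ell}(H)+E_{g,\ell}
\end{equation}
and is normalized at $u=1$ as follows:
\begin{equation}
\label{eq:unstable}
H_{0,1}\big|_{u=1}=\eta_{-2}-\xi_{-2},\qquad
H_{0,2}\big|_{u=1}=\sum_{j,k\ge0}R_{j,k}\,\xi_{-j-1}(t_1)\xi_{-k-1}(t_2),
\end{equation}
and every other $H_{g,\ell}|_{u=1}$ lies in the $\bQ[[\sigma]]$-span of the products $\prod_i\eta_{n_i}(t_i)$ with $n_i\ge0$. For this family and $2g-2+\ell>0$ we have
\begin{equation}
\label{eq:Hodge}
H_{g,\ell}\big|_{u=1}=\sum_{n_1,\dots,n_\ell\ge0}
\la\tau_{n_1}\cdots\tau_{n_\ell}\,\Lambda(-1)c_\sigma\ra_{g,\ell}\prod_{i=1}^\ell\eta_{n_i}(t_i).
\end{equation}
The coefficient in $H_{g,\ell}$ of a $\sigma$-monomial of weight $w$ has degree at most $w$ in $u$.
\end{thm}

At $\sigma=0$ the variable $u$ disappears, $H_{0,1}=H_{0,2}=0$, and $\eta_n=\xi_n$. What remains is the main theorem of \cite{MZ}, in the normalization of \cite[Theorem~5.1]{MZ} and with its two initial cases written as $E_{g,\ell}$. The equation (\ref{eq:main}) does not contain $\sigma$, so a single equation governs every Hodge class. It is a topological recursion. Apart from the products with $H_{0,1}$, which are of lower order in $\sigma$, the right-hand side involves only smaller values of $2g-2+\ell$. The proof of uniqueness is an algorithm for solving it.

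For general $\sigma$ the theorem needs negative powers of $t$ and a normalization at $u=1$. Our second result removes both for products of five Chern polynomials subject to one relation. Let $\gamma,a,b$ be independent variables, and set
\begin{equation}
\label{eq:Omega}
\begin{gathered}
\Omega_{g,\ell}=(1+\gamma)^{g+\ell-1}\,\Lambda(-1)\,\Lambda(-\gamma)\,\Lambda\Big(\frac{\gamma}{1+\gamma}\Big)\,\Lambda(a)\,\Lambda(b),\\
\omega_h=\frac{|B_{2h}|}{(2h)!}\,(a+b)(ab)^{h-1}(u-1)^{2h-1}\qquad(h\ge1).
\end{gathered}
\end{equation}

\begin{thm}
\label{thm:five}
In {\rm(\ref{eq:xi})} and {\rm(\ref{eq:C})} take $q(t)=t\big(t+\gamma(t-1)\big)$. Put $T_{0,1}=T_{0,2}=0$, $T_{0,3}=(1+\gamma)^2\prod_{i=1}^3(t_i-1)$, and
$$
24\,T_{1,1}=(1+\gamma)\xi_1-(1+\gamma+\gamma^2)\xi_0
+(a+b)\Big(1+\gamma+(u-1)\big(1+(1+\gamma)t\big)\Big)\xi_0 .
$$
For $2g-2+\ell\ge2$ there are unique symmetric polynomials $T_{g,\ell}\in\bQ[\gamma,a,b,u][t_1,\dots,t_\ell]$, divisible by $\prod_i(t_i-1)$, such that
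\begin{multline}
\label{eq:five}
\Big(2g-2+\ell-u\frac{\partial}{\partial u}-\gamma\frac{\partial}{\partial\gamma}+\sum_{i=1}^\ell t_i(t_i-1)\frac{\partial}{\partial t_i}\Big)T_{g,\ell}\\
=\cC_{g,\ell}(T)+\sum_{h=1}^g\omega_h\sum_{i=1}^\ell D_i^{2h+1}T_{g-h,\ell}+N_{g,\ell}.
\end{multline}
Here $N_{g,1}=\omega_g\,\xi_{2g-1}$, $N_{g,2}=(1+\gamma)\,\omega_g\sum_{j=0}^{2g}(-1)^j\xi_j(t_1)\xi_{2g-j}(t_2)$, and $N_{g,\ell}=0$ for $\ell\ge3$. For $2g-2+\ell>0$ we have
\begin{equation}
\label{eq:fiveHodge}
T_{g,\ell}\big|_{u=1}=\sum_{n_1,\dots,n_\ell\ge0}\la\tau_{n_1}\cdots\tau_{n_\ell}\,\Omega_{g,\ell}\ra_{g,\ell}\prod_{i=1}^\ell\xi_{n_i}(t_i).
\end{equation}
\end{thm}

At $\gamma=0$ this is a polynomial recursion, in the original polynomials $\xi_n$ of \cite{MZ}, for every triple Hodge integral $\la\tau_{n_1}\cdots\tau_{n_\ell}\lambda_i\lambda_j\lambda_k\ra_{g,\ell}$. By homogeneity, general $\gamma$ covers all products $\Lambda(a_1)\cdots\Lambda(a_5)$ with $a_1a_2+a_2a_3+a_3a_1=0$.

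We prove both theorems by localization on the moduli space of stable maps to $\bP^1$ relative to $\infty$. We insert characteristic classes of the fiber over $0$. These put an arbitrary Hodge class on the vertices over $0$ and leave the contribution from $\infty$ untouched. We never evaluate the resulting integrals. We only use that they vanish when the degree of the integrand is too small, and the variable $u$ turns this vanishing into polynomiality.

The closest earlier extension of \cite{MZ} is due to Chen \cite{Chen}, Zhou \cite{Zhou} and Zhu \cite{Zhu}. They take the Laplace transform of the cut-and-join equation of the Mari\~no-Vafa formula \cite{LLZ}, and so treat three Hodge classes subject to the Calabi-Yau condition. Up to a change of variables, this is the case $a=b=0$ of Theorem~\ref{thm:five}. The same condition is assumed in \cite{A1,LYZZ}. Guo and Wang \cite{GW} showed that the recursion of \cite{MZ} is equivalent to Virasoro constraints. Closed formulas for some triple Hodge integrals with at most three points and no Calabi-Yau condition appear in \cite[Appendix~A]{GPS}.

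General Hodge integrals are known to be computable from Mumford's formula for $\ch_{2k-1}$ and the Witten-Kontsevich theorem \cite{Mum,Faber,FP1}. The series $R$ is, up to convention, the $R$-matrix attached to that formula by Givental \cite{Giv}. This formalism yields residue recursions \cite{DOSS}, cut-and-join operators \cite{A2} and Virasoro operators \cite{Wang} whose coefficients depend on the Hodge class through $R$. To our knowledge the recursions (\ref{eq:main}) and (\ref{eq:five}), and the polynomiality in $u$ on which they rest, are new. Our proof of Theorem~\ref{thm:main} uses neither Mumford's formula for $\ch_{2k-1}$ nor the Witten-Kontsevich theorem.

Several ingredients are borrowed. Vanishing by dimension in relative localization is the method of \cite{GV,FP2}. The insertion that depends on $\gamma$ is a form of the obstruction bundle of \cite{LLZ}. The operator of Lemma~\ref{lem:rubber} is essentially the one governing local curves and the quantum cohomology of the Hilbert scheme \cite{BP,OP}; see also \cite{BR}. The Laplace transform follows \cite{EMS,MZ}.

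Section~\ref{sect:maps} contains the geometry. In Section~\ref{sect:CAJ} we derive the cut-and-join equation with the variable $u$. Section~\ref{sect:LT} sets up the Laplace transform, and Section~\ref{sect:recursion} completes the proofs. In the last section we extract from (\ref{eq:five}) a deformation of the Dijkgraaf-Verlinde-Verlinde formula and a one-variable recursion for $\lambda_g$ integrals.

\section{Relative stable maps}
\label{sect:maps}

In this section and the next we keep all the parameters $\sigma,\gamma,a,b$. The weight is extended by $\wt a=\wt b=1$. For a vector $\mu\in\bN^\ell$ of positive integers, put $r(g,\mu)=2g-2+\ell+|\mu|$ and
\begin{equation}
\label{eq:V}
V_g(\mu)=\prod_{i=1}^\ell P(\mu_i)R(1/\mu_i)\int_{\Mbar_{g,\ell}}\frac{\Omega_{g,\ell}\,c_\sigma}{\prod_i(1-\mu_i\psi_i)},
\qquad
P(k)=\frac{k^k}{k!}\prod_{j=0}^{k-1}\Big(1+\frac{j\gamma}{k}\Big).
\end{equation}
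The integral stands for $1/\mu_1^2$ if $(g,\ell)=(0,1)$, and for $(1+\gamma)/(\mu_1+\mu_2)$ if $(g,\ell)=(0,2)$. Each $V_g(\mu)$ is a polynomial in $\gamma,a,b$, and
\begin{equation}
\label{eq:degV}
\deg_\gamma V_g(\mu)\le 2g+|\mu|-1\le r(g,\mu),\qquad \deg_aV_g(\mu),\ \deg_bV_g(\mu)\le g .
\end{equation}
With $p_\mu=p_{\mu_1}\cdots p_{\mu_\ell}$, we form the generating function
\begin{equation}
\label{eq:bfV}
\mathbf V(s,\gamma)=\sum_{g\ge0,\ \ell\ge1}\frac1{\ell!}\sum_{\mu\in\bN^\ell}V_g(\mu)\,p_\mu\,s^{r(g,\mu)}.
\end{equation}

Let $\Mbar_r^\bullet(\mu)$ be the moduli space of stable maps to $\bP^1$ relative to $\infty$, with labeled poles of orders $\mu_1,\dots,\mu_\ell$. The domain may be disconnected, each connected component has positive degree, and the numbers $r(g,\cdot)$ of the components add up to $r$. This space is proper, of virtual dimension $r$ \cite{Li}. Let $\pi$ be its universal curve, and $f$ the universal map followed by the contraction of the target to $\bP^1$. We let $\bC^*$ act with tangent weight $\varepsilon$ at $0$, and consider
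$$
\cF=R\pi_*f^*\cO-R\pi_*f^*\cO(-[0]),
$$
where $\cO(-[0])$ is linearized as the ideal sheaf of $0$. Since $\pi_*f^*\cO(-[0])=0$, the class $\cF$ is a difference of equivariant vector bundles. Let $Y_k$ be the degree $2k$ part of $\ch(\cF)\,\varepsilon/(1-e^{-\varepsilon})$, and define
$$
Z(s,\gamma)=1+\sum_{r\ge0,\ \ell\ge1}\frac{s^r}{\ell!}\sum_{\mu\in\bN^\ell}p_\mu
\int_{[\Mbar^\bullet_r(\mu)]^{\rm vir}}
\exp\Big(\sum_k\sigma_kY_k\Big)\Big(\sum_j(-\gamma)^jc_j(\cF)\Big)\Lambda(a)\Lambda(b)\,\bigg|_{\varepsilon=1}.
$$
Here $\Lambda$ refers to the Hodge bundle of the domain.

We also need rubber maps, that is, maps to $\bP^1$ relative to $0$ and $\infty$ modulo scaling. Let the zeros and poles be labeled, with orders $\nu$ and $\mu$. Again the domain may be disconnected, with components of positive degree. A component of genus $h$ with $n$ zeros and poles has \emph{complexity} $2h-2+n$. Those of complexity $0$ are called cylinders. If the total complexity is $m\ge1$, the virtual dimension is $m-1$. Let $\psi_0$ be the cotangent class of the target at $0$, and let $\la\mu|\psi_0^k|\nu\ra_m$ be the integral of $\psi_0^k\Lambda(a)\Lambda(b)$ over the virtual class. Define linear operators on $\bQ[a,b][p_1,p_2,\dots]$ by
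$$
W_{m,k}\,p_\nu=\prod_j\nu_j\sum_{\ell\ge1}\frac1{\ell!}\sum_{\mu\in\bN^\ell}\la\mu|\psi_0^k|\nu\ra_m\,p_\mu,
\qquad
S(s)=1+\sum_{m\ge1,\ k\ge0}(-1)^{k+1}s^m\,W_{m,k}.
$$

\begin{prop}
\label{prop:loc}
We have $Z(s,\gamma)=S(s)\,e^{\mathbf V(s,\gamma)}$. If $M$ is a monomial in $\sigma,a,b$, then $s^r\gamma^jM$ occurs in $Z$ only if $r-j\le\wt M$.
\end{prop}

\begin{proof}
The coefficient of $\gamma^jM$ in the integrand is an equivariant class of degree $j+\wt M$. Its integral is a polynomial in $\varepsilon$, homogeneous of degree $j+\wt M-r$. This gives the second statement.

For the first we use relative virtual localization \cite{GV}, \cite[Section~1.3]{FP2}, which says the following. A fixed map consists of vertices over $0$, totally ramified covers of $\bP^1$ (the edges), and possibly a rubber map over $\infty$. At $\varepsilon=1$, a vertex of genus $g$ with edges of degrees $\nu_1,\dots,\nu_n$ contributes
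\begin{equation}
\label{eq:vertex}
\prod_{i=1}^n\frac{\nu_i^{\nu_i}}{\nu_i!}\cdot\frac{\Lambda(-1)}{\prod_i(1-\nu_i\psi_i)}
\end{equation}
on $\Mbar_{g,n}$. The last fraction integrates to $1/\nu_1^2$ or $1/(\nu_1+\nu_2)$ at an unstable vertex. The rubber contributes the product of all edge degrees times $1/(-1-\psi_0)$. The sum over fixed loci is weighted by the inverse orders of their graph symmetries.

It remains to restrict the integrand. The class $\Lambda(a)\Lambda(b)$ factors over the vertices and the rubber. We compute $\cF$ from the normalization sequence of the domain. Everything over $\infty$ cancels, because $\cO(-[0])=\cO$ there. A contracted curve over $0$ contributes $(1-e^{-\varepsilon})(1-\ch\bE^\vee)$ to $\ch\cF$, and each node over $0$ on an edge contributes $-(1-e^{-\varepsilon})$. An edge of degree $\nu$ contributes the functions on its fiber over $0$, which have weights $-j\varepsilon/\nu$ for $0\le j<\nu$. So $\ch\cF$ is the sum over the vertices, stable or not, of
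$$
(1-e^{-\varepsilon})\big(1-n-\ch\bE^\vee\big)+\sum_{i=1}^n\sum_{j=0}^{\nu_i-1}e^{-j\varepsilon/\nu_i}
=(1-e^{-\varepsilon})\Big(1-n-\ch\bE^\vee+\sum_{i=1}^n\frac1{1-e^{-\varepsilon/\nu_i}}\Big).
$$
By the second expression, a vertex contributes
$$
\ch_{2k-1}+\frac{B_{2k}}{(2k)!}\sum_{i=1}^n\nu_i^{1-2k}
$$
to $Y_k$ at $\varepsilon=1$. It therefore contributes the factor $c_\sigma\prod_iR(1/\nu_i)$ to $\exp(\sum\sigma_kY_k)$. By the first expression, it contributes the factor
$$
(1+\gamma)^{n-1}\cdot\frac{(1+\gamma)^g\,\Lambda\big(\gamma/(1+\gamma)\big)}{\Lambda(\gamma)}\cdot\prod_{i=1}^n\prod_{j=0}^{\nu_i-1}\Big(1+\frac{j\gamma}{\nu_i}\Big)
$$
to $\sum_j(-\gamma)^jc_j(\cF)$. Multiply these two factors by $\Lambda(a)\Lambda(b)$ and (\ref{eq:vertex}), and use $1/\Lambda(\gamma)=\Lambda(-\gamma)$. The integral of the product is $V_g(\nu)$. Summing over all collections of vertices gives $e^{\mathbf V}$, and attaching the rubber, if there is one, applies $S(s)$.
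\end{proof}

The operator $S(s)$ is determined by a differential equation. Put
$$
\Delta=\frac12\sum_{\alpha,\beta\ge1}\Big((\alpha+\beta)p_\alpha p_\beta\frac{\partial}{\partial p_{\alpha+\beta}}+\alpha\beta\,p_{\alpha+\beta}\frac{\partial^2}{\partial p_\alpha\partial p_\beta}\Big),
\qquad
Q_h=\sum_{k\ge1}k^{2h+1}p_k\frac{\partial}{\partial p_k}.
$$

\begin{lem}
\label{lem:rubber}
We have $S'(s)=-A(s)S(s)$, where
$$
A(s)=\Delta+\sum_{h\ge1}\frac{|B_{2h}|}{(2h)!}\,(a+b)(ab)^{h-1}s^{2h-1}Q_h .
$$
\end{lem}

\begin{proof}
This is the standard rubber calculus, which we recall in our normalization. On a rubber space of complexity $m$ one has $m\psi_0=\sum m_2\,\delta_{m_1,m_2}$. Here $\delta_{m_1,m_2}$ is the divisor on which the target breaks, with complexity $m_1\ge1$ on the side of $0$ and $m_2=m-m_1\ge1$ on the side of $\infty$. The relation is pulled back from the Losev-Manin space by the branch morphism \cite[Section~2.2]{BSSZ}. The splitting of the virtual class along these divisors \cite{Li} and the multiplicativity of $\Lambda(a)\Lambda(b)$ give
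$$
m\,W_{m,k+1}=\sum_{m_1+m_2=m}m_2\,W_{m_2,0}\,W_{m_1,k}.
$$
Hence $S'=-AS$ with $A(s)=\sum_m m\,s^{m-1}W_{m,0}$.

Consider a component of genus $h$ with $n\ge2$ zeros and poles that is not a cylinder. Since $\lambda_h^2=0$ for $h>0$, the class $\Lambda(a)\Lambda(b)$ has degree at most $\max(2h-1,0)$ on it. This number is at most the complexity minus one, with equality only if $(h,n)=(0,3)$ or $n=2$. The virtual dimension is $m-1$, so a contribution to $W_{m,0}$ has exactly one component that is not a cylinder, and that component is of one of these two types. A cylinder of degree $k$ gives a factor $1/k$, which cancels the factor $k$ in the definition of $W_{m,0}$.

The type $(0,3)$ gives $W_{1,0}=\Delta$. For $n=2$ we have $m=2h$, and the relevant part of $\Lambda(a)\Lambda(b)$ is $(a+b)(ab)^{h-1}\lambda_h\lambda_{h-1}$. The lemma now follows from the known integral over the double ramification cycle \cite{CMW,Bur}
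\begin{equation}
\label{eq:DR}
\int_{\mathrm{DR}_h(k,-k)}\lambda_h\lambda_{h-1}=\frac{|B_{2h}|}{2h\,(2h)!}\,k^{2h}.
\end{equation}
\end{proof}

For Theorem~\ref{thm:main} only the case $a=b=0$ is needed. There $S(s)=e^{-s\Delta}$, and (\ref{eq:DR}) plays no role.

\section{The cut-and-join equation with an auxiliary variable}
\label{sect:CAJ}

For $I\subset L$ write $\mu_I=(\mu_i)_{i\in I}$. We consider the system
\begin{multline}
\label{eq:caj}
\Big(r(g,\mu)-u\frac{\partial}{\partial u}-\gamma\frac{\partial}{\partial\gamma}\Big)\Phi_g(\mu)
=\sum_{i<j}(\mu_i+\mu_j)\,\Phi_g(\mu_i+\mu_j,\mu_{L\setminus\{i,j\}})\\
+\frac12\sum_{i=1}^\ell\sum_{\alpha+\beta=\mu_i}\alpha\beta\Big(\Phi_{g-1}(\alpha,\beta,\mu_{L\setminus\{i\}})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=L\setminus\{i\}}}\Phi_{g_1}(\alpha,\mu_I)\Phi_{g_2}(\beta,\mu_J)\Big)\\
+\sum_{h=1}^g\omega_h\sum_{i=1}^\ell\mu_i^{2h+1}\,\Phi_{g-h}(\mu).
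\end{multline}
Put $z=u-1$, so that $u\,\partial/\partial u=(1+z)\,\partial/\partial z$. The coefficient of $z^k$ in (\ref{eq:caj}) expresses the coefficient of $z^{k+1}$ in $\Phi_g(\mu)$ through coefficients of order at most $k$. We call this step \emph{Taylor induction}. It shows that (\ref{eq:caj}) has a unique solution in power series in $z$ for any prescribed values at $u=1$. What singles out the Hodge integrals is that the series terminate, at an order independent of $\mu$.

\begin{thm}
\label{thm:caj}
Let $\Phi_g(\mu)$ be the solution of {\rm(\ref{eq:caj})} that equals $V_g(\mu)$ at $u=1$. For every monomial $M$ in $\sigma,a,b$, the coefficient of $M$ in $\Phi_g(\mu)$ is a polynomial in $u$ of degree at most $\wt M$. Moreover, $\Phi_g(\mu)$ has degree at most $g$ in each of $a$ and $b$.
\end{thm}

\begin{proof}
The last statement follows from (\ref{eq:degV}) by Taylor induction, since $\omega_h$ has degree $h$ in each of $a$ and $b$.

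Form $\mathbf\Phi$ from the $\Phi_g(\mu)$ as in (\ref{eq:bfV}). The system (\ref{eq:caj}) is equivalent to
\begin{equation}
\label{eq:linear}
\Big(s\frac{\partial}{\partial s}-u\frac{\partial}{\partial u}-\gamma\frac{\partial}{\partial\gamma}\Big)e^{\mathbf\Phi}=s\,A(zs)\,e^{\mathbf\Phi},
\end{equation}
as one sees by dividing by $e^{\mathbf\Phi}$ and applying $\partial^\ell/\partial p_{\mu_1}\cdots\partial p_{\mu_\ell}$ at $p=0$. We claim that
\begin{equation}
\label{eq:solution}
e^{\mathbf\Phi}=S(zs)\,e^{\mathbf V(us,\gamma/u)}.
\end{equation}
By (\ref{eq:degV}), the right-hand side has no negative powers of $u$. The derivation on the left of (\ref{eq:linear}) annihilates $us$ and $\gamma/u$, and sends $zs$ to $-s$. So by Lemma~\ref{lem:rubber} the right-hand side of (\ref{eq:solution}) solves (\ref{eq:linear}). It equals $e^{\mathbf V}$ at $u=1$, and the claim follows by Taylor induction.

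Proposition~\ref{prop:loc} now gives
$$
e^{\mathbf\Phi}=S(zs)\,S\big((z+1)s\big)^{-1}\,Z(us,\gamma/u).
$$
Call a series or an operator \emph{bounded} if the coefficient of each $M$ in it is a polynomial in $u$ of degree at most $\wt M$. A term $s^r\gamma^jM$ of $Z(s,\gamma)$ is multiplied by $u^{r-j}$ in $Z(us,\gamma/u)$. Thus $Z(us,\gamma/u)$ is bounded, by Proposition~\ref{prop:loc}. Next, the operator $\Pi(\zeta)=S(zs)S\big((z+\zeta)s\big)^{-1}$ satisfies $\Pi(0)=1$ and $\partial\Pi/\partial\zeta=s\,\Pi\,A\big((z+\zeta)s\big)$. Therefore
$$
\Pi(1)=\sum_{n\ge0}s^n\int_{0\le\zeta_1\le\cdots\le\zeta_n\le1}A\big((z+\zeta_1)s\big)\cdots A\big((z+\zeta_n)s\big)\,d\zeta_1\cdots d\zeta_n .
$$
In $A\big((z+\zeta)s\big)$, the coefficient of $Q_h$ has weight $2h-1$ and degree $2h-1$ in $z$. The domain of integration does not depend on $z$, so $\Pi(1)$ is bounded. Boundedness is preserved by sums and products. Hence $e^{\mathbf\Phi}$ is bounded, and so is its logarithm.
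\end{proof}

\section{Laplace transform and the spectral curve}
\label{sect:LT}

By the Laplace transform of a function $f(\mu)$ we mean the formal series $\sum_{\mu\in\bN^\ell}f(\mu)\,x_1^{\mu_1}\cdots x_\ell^{\mu_\ell}$. Let $\rho=t+\gamma(t-1)$ and $q(t)=t\rho$, as in Theorem~\ref{thm:five}. We relate $x$ to $t$ by
\begin{equation}
\label{eq:curve}
v=\frac{t-1}{\rho},\qquad y=-\frac1\gamma\log(1-\gamma v),\qquad x=v\,e^{-y}.
\end{equation}
These are power series in $t-1$ with coefficients in $\bQ[\gamma]$ and leading term $t-1$. So we may identify $\bQ[\gamma][[x]]$ with $\bQ[\gamma][[t-1]]$. At $\gamma=0$ we get $y=1-1/t$ and the Lambert curve $x=ye^{-y}$.

We extend $\xi_n$ to all $n<0$ by requiring $D\xi_n=\xi_{n+1}$ and $\xi_n(1)=0$. At $\gamma=0$ we have $D=\frac{y}{1-y}\frac{d}{dy}$, whose inverse sends $y^k$ to $\frac{y^k}{k}-\frac{y^{k+1}}{k+1}$. In that case $\xi_{-n}$ is a polynomial in $y$ of degree $n$, in agreement with the introduction.

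\begin{lem}
\label{lem:curve}
The following identities hold.
\begin{enumerate}
\item $D=x\,\partial/\partial x$, $\ \xi_{-1}=y$, and $\xi_n=\sum_{k\ge1}k^nP(k)x^k$ for every integer $n$.
\item With the subscript indicating the variable held fixed,
$$
(1-y)D-\gamma\frac{\partial}{\partial\gamma}\Big|_x=t(t-1)\frac{\partial}{\partial t}-\gamma\frac{\partial}{\partial\gamma}\Big|_t .
$$
\item The series $U=(1+\gamma)\sum_{j,k\ge1}\frac{P(j)P(k)}{j+k}\,x_1^jx_2^k$ satisfies
$$
D_1U+\frac{x_2}{x_1-x_2}=\frac{q(t_1)(t_2-1)}{t_1-t_2}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) From $dv/dt=\rho^{-2}$ and $1-\gamma v=t/\rho$ we get $Dv=tv$ and $Dy=t-1$. Hence $D\log x=1$ and $y=\xi_{-1}$. Lagrange inversion for $x=v(1-\gamma v)^{1/\gamma}$ gives
$$
[x^k]\,y=\frac1k\,[v^{k-1}](1-\gamma v)^{-1-k/\gamma}=\frac{P(k)}{k}.
$$
Applying powers of $D$ gives the formula for $\xi_n$.

(2) By the chain rule, the claim is that $1-y+\gamma\,\partial_\gamma\log x=1/\rho$, with $\partial_\gamma$ taken at fixed $t$. Both sides equal $1$ at $t=1$. Since $d\log x/dt=1/\big(t(t-1)\rho\big)$, the $t$-derivative of the left-hand side is
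$$
-\frac1{t\rho}-\frac{\gamma}{t\rho^2}=-\frac{1+\gamma}{\rho^2},
$$
which is the $t$-derivative of $1/\rho$.

(3) We have
$$
U=\log\frac{(t_1-t_2)\,x_1x_2}{(x_1-x_2)(t_1-1)(t_2-1)}.
$$
Indeed, both sides are power series in $x_1,x_2$ without constant term. The operator $D_1+D_2$ sends both to $(1+\gamma)(t_1-1)(t_2-1)$. For the left-hand side this follows from (1), and for the right-hand side from $Dt=\xi_0+(2+\gamma)\xi_0^2+(1+\gamma)\xi_0^3$. Now apply $D_1$.
\end{proof}

We also record why the left-hand sides of our recursions can be inverted. Put
$$
\cL=2g-2+\ell-u\frac{\partial}{\partial u}-\gamma\frac{\partial}{\partial\gamma}+\sum_{i=1}^\ell t_i(t_i-1)\frac{\partial}{\partial t_i}.
$$

\begin{lem}
\label{lem:inj}
The operator $\cL$ is injective on polynomials divisible by $t_1-1$.
\end{lem}

\begin{proof}
If the leading term of $f$ in $t_1$ is $c\,t_1^d$ with $d\ge1$, then that of $\cL f$ is $d\,c\,t_1^{d+1}$. So $f$ is recovered from $\cL f$ by descending induction on the degree in $t_1$.
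\end{proof}

\section{The recursions as Laplace transforms}
\label{sect:recursion}

Let $\widehat\Phi_{g,\ell}$ be the Laplace transform of the functions $\Phi_g(\mu)$ of Theorem~\ref{thm:caj}. Multiplication by $\mu_i$ becomes $D_i$, and a sum over $\alpha+\beta=\mu_i$ becomes a restriction to the diagonal. For a function $f$ of one variable with transform $\widehat f$, we have
$$
\sum_{j,k\ge1}f(j+k)\,x_1^jx_2^k=\frac{x_2\widehat f(x_1)-x_1\widehat f(x_2)}{x_1-x_2}.
$$
Let $\cC'_{g,\ell}$ denote the last two sums of (\ref{eq:C}). The transform of (\ref{eq:caj}) is then
\begin{multline}
\label{eq:LT}
\Big(2g-2+\ell-u\frac{\partial}{\partial u}-\gamma\frac{\partial}{\partial\gamma}\Big|_x+\sum_iD_i\Big)\widehat\Phi_{g,\ell}\\
=\sum_{i\ne j}\frac{x_j}{x_i-x_j}\,D_i\widehat\Phi_{g,\ell-1}(t_{L\setminus\{j\}})+\cC'_{g,\ell}(\widehat\Phi)
+\sum_{h=1}^g\omega_h\sum_iD_i^{2h+1}\widehat\Phi_{g-h,\ell}.
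\end{multline}
Define
$$
H_{0,1}=\widehat\Phi_{0,1}-\xi_{-2},\qquad H_{0,2}=\widehat\Phi_{0,2}-U,\qquad H_{g,\ell}=\widehat\Phi_{g,\ell}\quad(2g-2+\ell>0),
$$
and substitute into (\ref{eq:LT}), leaving the last sum as it is. In $\cC'_{g,\ell}$, the products of $\xi_{-2}$ with $H$ give $\sum_iy(t_i)D_iH_{g,\ell}$. We move them to the left and apply Lemma~\ref{lem:curve}(2). The products of $U$ with $H$ give $\sum_{i\ne j}D_iU(t_i,t_j)\,D_iH_{g,\ell-1}(t_{L\setminus\{j\}})$. By Lemma~\ref{lem:curve}(3), they combine with the first sum in (\ref{eq:LT}) to form the first sum in (\ref{eq:C}). We obtain
\begin{equation}
\label{eq:master}
\cL H_{g,\ell}=\cC_{g,\ell}(H)+\sum_{h=1}^g\omega_h\sum_iD_i^{2h+1}\widehat\Phi_{g-h,\ell}+E^\gamma_{g,\ell},
\end{equation}
where $E^\gamma_{g,\ell}$ collects the remaining terms, built from $\xi_{-2}$ and $U$ alone. It does not depend on $u,\sigma,a,b$, and it is zero when $2g-2+\ell\ge2$.

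At $\sigma=0$, Theorem~\ref{thm:caj} shows that the genus zero functions do not depend on $u$. Comparing with (\ref{eq:V}), we find
\begin{equation}
\label{eq:vanish}
H_{0,1}=H_{0,2}=0\qquad\text{at }\sigma=0 .
\end{equation}
Hence $E^\gamma_{0,1}=E^\gamma_{0,2}=0$. At $\sigma=a=b=0$ no $H_{g,\ell}$ depends on $u$. The values $\la\tau_0^3\ra_{0,3}=1$ and $\la\tau_1\ra_{1,1}=\la\tau_0\lambda_1\ra_{1,1}=1/24$ then give
\begin{equation}
\label{eq:initial}
H_{0,3}=(1+\gamma)^2\prod_{i=1}^3(t_i-1),\qquad
H_{1,1}=\frac{(1+\gamma)\xi_1-(1+\gamma+\gamma^2)\xi_0}{24}.
\end{equation}
By (\ref{eq:vanish}), $\cC_{0,3}(H)$ and $\cC_{1,1}(H)$ vanish at $\sigma=0$. So $E^\gamma_{0,3}$ and $E^\gamma_{1,1}$ are obtained by applying $\cL$ to (\ref{eq:initial}). At $\gamma=0$ they are the polynomials $E_{0,3}$ and $E_{1,1}$ of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Set $\gamma=a=b=0$. Then (\ref{eq:master}) is (\ref{eq:main}). By Lemma~\ref{lem:curve}(1), the transform of $k^nP(k)R(1/k)$ is $\eta_n$. This gives (\ref{eq:Hodge}) and the first formula of (\ref{eq:unstable}). The second formula follows from
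$$
\frac{R(1/\mu_1)R(1/\mu_2)-1}{\mu_1+\mu_2}=\sum_{j,k\ge0}R_{j,k}\,\mu_1^{-j-1}\mu_2^{-k-1}.
$$
Thus at $u=1$, the coefficient of each $\sigma$-monomial in each $H_{g,\ell}$ is a Laurent polynomial in the $t_i$. The operation $\cC_{g,\ell}$ preserves this property, because the numerators in (\ref{eq:C}) vanish at $t_i=t_j$. By Taylor induction in (\ref{eq:main}), the same property holds for the coefficient of every power of $u-1$. By Theorem~\ref{thm:caj}, a monomial of weight $w$ is accompanied only by the powers $(u-1)^k$ with $k\le w$. So $H_{g,\ell}$ lies in the stated ring and satisfies the degree bound.

\emph{Uniqueness.} Let $H$ be any normalized solution. The equations for $H_{0,1}$ and $H_{0,2}$ involve no other member of the family, so Taylor induction determines these two functions from (\ref{eq:unstable}). In particular they vanish at $\sigma=0$.

For $2g-2+\ell>0$ write $H_{g,\ell}|_{u=1}=\sum_nc_n\prod_i\eta_{n_i}(t_i)$ with $c_n\in\bQ[[\sigma]]$. Let $M$ be a $\sigma$-monomial. We determine the coefficients of $M$ in the $c_n$ and in $H_{g,\ell}$, by induction first on $2g-2+\ell$ and then on $\wt M$. The only terms of $\cC_{g,\ell}(H)$ that do not come from smaller values of $2g-2+\ell$ are the products $D_iH_{0,1}\,D_iH_{g,\ell}$. Since $H_{0,1}$ vanishes at $\sigma=0$, the coefficient of $M$ on the right of (\ref{eq:main}) is known.

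We have $\bQ[t^{\pm1}]=(t-1)\bQ[t]\oplus\bQ[y]$, and the operator $t(t-1)\frac{d}{dt}=y\frac{d}{dy}$ preserves both summands. Let $[\;\cdot\;]_+$ be the projection onto the first summand in every variable. It commutes with $\cL$, so Lemma~\ref{lem:inj} determines the coefficient of $M$ in $[H_{g,\ell}]_+$. At $u=1$ this coefficient equals
$$
\sum_n\big(\text{coefficient of $M$ in }c_n\big)\prod_i\xi_{n_i}(t_i)
$$
plus terms that involve only coefficients of lower weight in the $c_n$. As $\deg\xi_n=2n+1$, the products $\prod_i\xi_{n_i}(t_i)$ are linearly independent. So the coefficient of $M$ in each $c_n$ is determined. This gives the coefficient of $M$ in $H_{g,\ell}|_{u=1}$, and Taylor induction gives it for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $T_{g,\ell}=H_{g,\ell}|_{\sigma=0}$. Lemma~\ref{lem:curve}(1) gives (\ref{eq:fiveHodge}). By (\ref{eq:vanish}) we have $T_{0,1}=T_{0,2}=0$. The terms with $h=g$ and $\ell\le2$ in (\ref{eq:master}) are $\omega_g$ times
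$$
D^{2g+1}\xi_{-2}=\xi_{2g-1}
\qquad\text{and}\qquad
(D_1^{2g+1}+D_2^{2g+1})U=\sum_{j=0}^{2g}(-1)^jD_1^jD_2^{2g-j}(D_1+D_2)U .
$$
Since $(D_1+D_2)U=(1+\gamma)\xi_0(t_1)\xi_0(t_2)$, these terms are $N_{g,1}$ and $N_{g,2}$. Hence (\ref{eq:master}) is (\ref{eq:five}) when $2g-2+\ell\ge2$.

The function $T_{0,3}$ and the value of $T_{1,1}$ at $a=b=0$ are given by (\ref{eq:initial}). The remaining part $X$ of $T_{1,1}$ is determined by
$$
\cL X=\omega_1\xi_1,\qquad X|_{u=1}=\frac{(a+b)(1+\gamma)}{24}\,\xi_0 .
$$
Substitution shows that the expression in the theorem solves this problem.

By (\ref{eq:fiveHodge}) and Taylor induction, the coefficient of each power of $u-1$ in $T_{g,\ell}$ is a polynomial in $\gamma,a,b$ and the $t_i$. By Theorem~\ref{thm:caj}, no power above $2g$ occurs. So $T_{g,\ell}$ is a polynomial. It vanishes at $t_i=1$, because the Laplace transform is a sum over $\mu_i\ge1$. Finally, the right-hand side of (\ref{eq:five}) involves only smaller values of $2g-2+\ell$, and uniqueness follows from Lemma~\ref{lem:inj}.
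\end{proof}

\begin{rem}
We illustrate Theorem~\ref{thm:main} with the coefficients of $\sigma_1$. Writing $\xi=t-1$, the recursion gives
\begin{align*}
12\,[\sigma_1]H_{0,1}&=y-\tfrac34uy^2+\tfrac16u^2y^3,\\
24\,[\sigma_1]H_{0,2}&=2u^2y_1y_2+(u-1)(u-2)(t_1-1)(t_2-1),\\
576\,[\sigma_1]H_{1,1}&=8\xi^2+22\xi^3+20\xi^4+6\xi^5-u\,(18\xi^2+36\xi^3+30\xi^4+9\xi^5)\\
&\qquad+u^2(26\xi+10\xi^2+14\xi^3+10\xi^4+3\xi^5-2y).
\end{align*}
At $u=1$ the last expression collapses to $26\xi_0-2\xi_{-1}$, as (\ref{eq:Hodge}) requires. The degree bound of the theorem is attained for every $\sigma_k$. Indeed, $[\sigma_k]H_{0,1}$ is $\frac{B_{2k}}{(2k)!}u^{-1}$ times the polynomial $\xi_{-2k-1}$ evaluated at $uy$, and this has degree $2k$ in $u$.
\end{rem}

\section{Double Hodge integrals and $\lambda_g$ integrals}
\label{sect:top}

In \cite[Section~6]{MZ}, the top degree terms of the linear recursion are identified with the Dijkgraaf-Verlinde-Verlinde formula \cite{DVV}. The same limit of (\ref{eq:five}) extends that formula to all double Hodge integrals. In this section $\gamma=0$ and $z=u-1$. A bar means that $t-1$ is replaced by $t$ in (\ref{eq:xi}) and (\ref{eq:C}). Thus $\bar D=t^3\,d/dt$ and $\bar\xi_n=(2n-1)!!\,t^{2n+1}$, and $\bar N_{g,\ell}$ is formed from the $\bar\xi_n$.

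\begin{prop}
\label{prop:top}
Put $\bar T_{0,1}=\bar T_{0,2}=0$, $\bar T_{0,3}=t_1t_2t_3$, and $24\,\bar T_{1,1}=t^3+(a+b)(t+zt^2)$. For $2g-2+\ell\ge2$, the recursion
$$
\Big(\sum_{i=1}^\ell t_i^2\frac{\partial}{\partial t_i}-\frac{\partial}{\partial z}\Big)\bar T_{g,\ell}
=\bar\cC_{g,\ell}(\bar T)+\sum_{h=1}^g\omega_h\sum_{i=1}^\ell\bar D_i^{2h+1}\bar T_{g-h,\ell}+\bar N_{g,\ell}
$$
has a unique solution in symmetric polynomials divisible by $t_1\cdots t_\ell$, and
$$
\bar T_{g,\ell}\big|_{z=0}=\sum_{n_1,\dots,n_\ell\ge0}\la\tau_{n_1}\cdots\tau_{n_\ell}\,\Lambda(a)\Lambda(b)\ra_{g,\ell}\prod_{i=1}^\ell\bar\xi_{n_i}(t_i).
$$
\end{prop}

\begin{proof}
Assign degree $1$ to each $t_i$, degree $2$ to $a$ and $b$, and degree $-1$ to $z$. Let $\chi=2g-2+\ell$. Since $\dim\Mbar_{g,\ell}=3g-3+\ell$, the polynomial (\ref{eq:fiveHodge}) has degree at most $3\chi$. Its part of degree $3\chi$ comes from the constant term of $\Lambda(-1)$ and the leading terms of the $\xi_n$, and is the sum in the statement.

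If the bound $3\chi$ holds for smaller $\chi$, then the right-hand side of (\ref{eq:five}) has degree at most $3\chi+1$. For the new terms this is because $\omega_hD^{2h+1}$ raises the degree by at most $6h+1$, while $\chi$ changes by $2h$. Taylor induction then shows that $T_{g,\ell}$ has degree at most $3\chi$. Let $\bar T_{g,\ell}$ be its part of degree $3\chi$. The part of (\ref{eq:five}) of degree $3\chi+1$ is the stated recursion. Uniqueness follows as in Lemma~\ref{lem:inj}.
\end{proof}

The lowest degree terms in \cite{MZ} reduce the $\lambda_g$ integrals to the one-point case, but give no equation for that case. Theorem~\ref{thm:five} supplies one, and allows two further $\lambda$-classes.

\begin{prop}
\label{prop:lambda}
Put $G_0=\xi_{-2}$. For $g\ge1$ there are unique polynomials $G_g\in(t-1)\bQ[a,u,t]$ such that
\begin{multline*}
\Big(2g-1-u\frac{\partial}{\partial u}+t(t-1)\frac{\partial}{\partial t}\Big)G_g\\
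=\frac12\sum_{h=1}^{g-1}DG_h\,DG_{g-h}+\sum_{h=1}^g\frac{|B_{2h}|}{(2h)!}\,a^{h-1}(u-1)^{2h-1}D^{2h+1}G_{g-h}.
\end{multline*}
They satisfy $G_g|_{u=1}=\sum_n\la\tau_n\,\lambda_g\,\Lambda(-1)\Lambda(a)\ra_{g,1}\,\xi_n$.
\end{prop}

\begin{proof}
Let $G_g$ be the coefficient of $b^g$ in $T_{g,1}$. By Theorem~\ref{thm:caj}, $T_{h,\ell}$ has degree at most $h$ in $b$. So $T_{g-1,2}$ does not contribute to the coefficient of $b^g$ in (\ref{eq:master}), and the other terms give the stated equation. Uniqueness follows from Lemma~\ref{lem:inj}.
\end{proof}

For example, $24\,G_1=t-1+(u-1)(t^2-1)$, and the next step gives
$$
G_2\big|_{u=1}=\frac{7}{5760}\,\xi_2+\frac{a-1}{2880}\,\xi_1 .
$$
This agrees with the known values $\la\tau_2\lambda_2\ra_{2,1}=7/5760$ and $\la\tau_1\lambda_1\lambda_2\ra_{2,1}=1/2880$.

\begin{rem}
We do not know whether, beyond the classes of Theorem~\ref{thm:five}, the negative powers of $t$ in Theorem~\ref{thm:main} can be avoided by an equally explicit correction term.
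\end{rem}

\end{document}
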